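\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\res}{\mathop{\rm res}}
\newcommand{\Wr}{\mathop{\rm Wr}}

\title{Field Ruijsenaars--Schneider and Calogero--Moser hierarchies\\
and elliptic families of solutions\\ to the 2D Toda and KP hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zabrodin and Zotov showed that the poles of an elliptic family of solutions to
the 2D Toda equation move in the first time according to the field analogue of
the Ruijsenaars--Schneider model. We prove that the motion in all positive and
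negative times is Hamiltonian and give generating functions for its local
Hamiltonians. The correspondence is one-to-one: each point of the phase space
determines a formal tau-function, unique up to a trivial factor. We assume that
the center of mass of the poles has nonzero velocity, and show that without
this assumption there are no closed equations of motion. For the periodic chain
the Hamiltonians form a complete set of integrals. The same method identifies
all KP flows with the hierarchy of the field Calogero--Moser model, which
answers a question of Akhmetshin, Krichever and Volvovski.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to describe how the poles of elliptic families of
solutions to the 2D Toda and Kadomtsev--Petviashvili (KP) hierarchies depend on
all hierarchical times, and to recover the families from the poles. An elliptic
family depends on a parameter $\la$, and the coefficients of its Lax operators
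are elliptic functions of $\la$. In the Toda case the tau-function of such a
family is
\begin{equation}\label{family}
\tau_k(\la;t,\bar t)=\rho_k(t,\bar t)\prod_{i=1}^N
\sigma\bigl(\la-\la_i^k(t,\bar t)\bigr),\qquad k\in\mathbb Z,
\end{equation}
and ellipticity means that the sum of the zeros is linear:
\begin{equation}\label{linear}
\sum_{i=1}^N\la_i^k={\rm const}-Nk\eta+\sum_{m\ge1}\beta_mt_m
+\sum_{m\ge1}\bar\beta_m\bar t_m .
\end{equation}

The study of pole dynamics goes back to \cite{AMM}. If $\la$ is the space
variable itself, the poles obey the elliptic Calogero--Moser equations in the
KP case \cite{K80} and the Ruijsenaars--Schneider equations \cite{R87} in the
Toda case \cite{KZ}. These correspondences are known for all times. Shiota
\cite{Sh} treated rational KP solutions. Prokofev and Zabrodin \cite{PZ1,PZ2}
treated the elliptic ones, and found the Hamiltonians by expanding the spectral
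curve at its marked points.

For general families the poles are fields. Akhmetshin, Krichever and Volvovski
\cite{AKV} proved that in the KP case their $t_2$-dynamics is the field
Calogero--Moser model of \cite{K02,LOZ}. They expected the other KP times to
give the commuting flows of that model, and stated this as an open question. We
are not aware of a later answer. Zabrodin and Zotov \cite{ZZ} derived the
$t_1$-dynamics of the zeros of (\ref{family}), found its Hamiltonian and Lax
pair, and so introduced the Ruijsenaars--Schneider chain and its field version.

Integrability of such chains has also been studied apart from the Toda
hierarchy. Krichever \cite{K04} constructed commuting Lax flows for chains on
algebraic curves and linearized them in the periodic case. Murinov and Zotov
\cite{MZ} found the $r$-matrix of the Ruijsenaars--Schneider chain and proved
that its spectral invariants are in involution. Arutyunov and Hardi \cite{AH}
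quantized the inhomogeneous periodic chain and checked independence of its
integrals for at most three sites and three particles per site.

Let us describe our results. Put
\begin{equation}\label{z}
z(u)=\sum_{m\ge1}\frac{\beta_m}{m}u^m,\qquad
\bar z(v)=\sum_{m\ge1}\frac{\bar\beta_m}{m}v^m .
\end{equation}
The Lax matrix of the chain defines two series $\cH(z)$ and $\bar\cH(z)$ whose
coefficients are local functionals. The constant term of $\cH(z)$ is the
Hamiltonian of \cite{ZZ}. Theorem \ref{th1} says that the flows $t_m$ and
$\bar t_m$ have the Hamiltonians $H_m$ and $\bar H_m$ given by
\begin{equation}\label{gen}
\sum_{m\ge1}H_mu^m=(u\p_uz)\,\cH(z(u)),\qquad
\sum_{m\ge1}\bar H_mv^m=(v\p_v\bar z)\,\bar\cH(\bar z(v)).
\end{equation}
The family need not be periodic in $k$ or algebraic-geometrical. Theorem
\ref{th2} is the converse: every point of the phase space comes from an
essentially unique family, whose tau-function is given by a determinant
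formula. These theorems require $\beta_1\ne0$ and $\bar\beta_1\ne0$; the
Hamiltonian formulation of \cite{ZZ} also needs $\beta_1\ne0$. Proposition
\ref{sharp} shows that the requirement cannot be removed. Theorem \ref{th3}
states that on a periodic chain the local Hamiltonians form a complete set of
integrals. Theorem \ref{th4} is the KP counterpart of Theorems \ref{th1} and
\ref{th2}, and answers the question of \cite{AKV}.

Our starting point is the identity (\ref{square}) for the product of the wave
function and its adjoint, as in \cite{PZ2}. We then write the momenta in terms
of the Miwa-shifted tau-function, in a form whose value does not depend on the
shift. Both sets of Hamiltonian equations follow from this by one sum of
residues, in the spirit of \cite{KP}.

Section 2 defines the Hamiltonians. Sections 3 and 4 prove the two directions
of the correspondence. Section 5 deals with the periodic chain and section 6
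with the KP hierarchy. The notation and the facts on elliptic functions that we
use are collected in the Appendix.

\section{The Ruijsenaars--Schneider chain and its local Hamiltonians}

\paragraph{The Lax matrix.}
The canonical variables are $q_i^k,p_i^k$, where $i=1,\dots,N$,
$k\in\mathbb Z$ and $\{q_i^k,p_j^l\}=\delta_{ij}\delta_{kl}$. As in
\cite[section 4]{ZZ}, the Hamiltonians involve only the coordinates in the
center of mass frame, $\bar q_i^k=q_i^k-\frac1N\sum_jq_j^k$. We put
\[
\la_i^k=\bar q_i^k-k\eta+\la_0,\qquad X_k=\sum_i\la_i^k,\qquad
P_k(\la)=\prod_i\sigma(\la-\la_i^k),
\]
where the common constant $\la_0$ drops out of all Hamiltonians. A
configuration is called \emph{regular} if for each $k$ the $2N$ points
$\la_i^k,\la_j^{k-1}$ are distinct modulo the periods. With
$\varphi(x,z)=\sigma(x+z)/\sigma(x)$, set
\begin{equation}
b_i^k=e^{p_i^k}\frac{P_{k-1}(\la_i^k)}{\p_\la P_k(\la_i^k)},\qquad
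h_k=\sum_ib_i^k,\qquad
L^k_{ij}(z)=b_i^k\,\varphi(\la_i^k-\la_j^{k-1},z).
\end{equation}
Up to a normalization and a gauge transformation this is the Lax matrix of
\cite{ZZ}. The next lemma is a version of \cite[Lemma 2.1]{K04}.

\begin{lemma}\label{bloch}
At a regular point with all $h_k\ne0$ there are unique power series
$c^k(z)\in\mathbb C^N[[z]]$ and $w_k(z)\in\mathbb C[[z]]$ such that
\begin{equation}\label{eig}
L^k(z)c^{k-1}=w_kc^k,\qquad \sum_ic_i^k=1 .
\end{equation}
Their coefficients of $z^m$ depend only on the sites $k-m-1,\dots,k$.
\end{lemma}

\begin{proof}
The equations say that $w_k=\sum_i(L^kc^{k-1})_i$ and $c^k=L^kc^{k-1}/w_k$.
Since $L^k_{ij}(0)=b_i^k$, we have $L^k(0)c^{k-1}=b^k$. Hence $w_k(0)=h_k$, and
the coefficient of $z^m$ in $L^kc^{k-1}$ involves only the coefficients of
$c^{k-1}$ of order less than $m$. This is a recursion in $m$.
\end{proof}

It is convenient to encode $c^k$ in the series
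\begin{equation}\label{Theta}
\Theta_k(\la;z)=P_k(\la)\sum_ic_i^k(z)\,\varphi(\la-\la_i^k,z).
\end{equation}
It is of type $X_k-z$ in the terminology of the Appendix, and
$\Theta_k(\la;0)=P_k$. Since
$\Theta_k(\la_i^k)=\sigma(z)c_i^k\,\p_\la P_k(\la_i^k)$, the first equation in
(\ref{eig}) is equivalent to
\begin{equation}\label{interp}
w_k\,\Theta_k(\la_i^k)=\sigma(z)\,e^{p_i^k}\,\Theta_{k-1}(\la_i^k).
\end{equation}

The \emph{reflection} $(q^k,p^k,\eta)\to(q^{-k},-p^{-k},-\eta)$ reverses the
sign of the Poisson bracket. Applying Lemma \ref{bloch} to the reflected chain,
we obtain series $\bar w_k$ and $\bar\Theta_k$, the latter of the form
(\ref{Theta}), such that
\[
\bar w_k\,\bar\Theta_k(\la_i^k)=\sigma(z)\,e^{-p_i^k}\,\bar\Theta_{k+1}(\la_i^k).
\]
They exist when all
$\bar h_k=\sum_ie^{-p_i^k}P_{k+1}(\la_i^k)/\p_\la P_k(\la_i^k)$ are nonzero,
and $\bar w_k(0)=\bar h_k$.

\paragraph{The Hamiltonians.}
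Define
\begin{equation}
\cH(z)=\sum_k\log w_k(z)=\sum_{j\ge0}\cH_jz^j,\qquad
\bar\cH(z)=-\sum_k\log\bar w_k(z)=\sum_{j\ge0}\bar\cH_jz^j .
\end{equation}
The sums over $k$ are formal, but their partial derivatives are finite sums by
Lemma \ref{bloch}. The first two Hamiltonians are
\[
\cH_0=\sum_k\log h_k,\qquad
\cH_1=\sum_k\sum_{i,j}\frac{b_i^kb_j^{k-1}}{h_kh_{k-1}}\,
\zeta(\la_i^k-\la_j^{k-1}).
\]

A shift $p_i^k\to p_i^k+f_k$ multiplies $w_k$ and $\bar w_k^{-1}$ by $e^{f_k}$.
Therefore, under each flow, $\sum_iq_i^k$ moves with a constant velocity that
is the same for all $k$. Also, $\sum_ip_i^k$ is conserved. So nothing is lost
by working on the invariant subspace
\[
\cM:\qquad \sum_iq_i^k\ \hbox{ is independent of $k$},\qquad \sum_ip_i^k=0 .
\]
On $\cM$ we choose $\la_0$ so that $\la_i^k=q_i^k-k\eta$, and we identify
momenta with the same ratios $e^{p_i^k-p_j^k}$.

The field model of \cite{ZZ} has a continuous space variable, but couples only
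the points of one lattice $x_0+k\eta$. It is thus a family of independent
chains, and the results of sections 3 and 4 apply to it for each $x_0$.

\section{Dynamics of poles in all times of the 2D Toda hierarchy}

All functions of the times are formal power series; an analytic solution is
replaced by its Taylor series. Their coefficients are meromorphic in $\la$, and
the residue theorem is applied coefficientwise. The recursion of Lemma
\ref{bloch} works equally well over the ring of such series in the times.

\subsection{The hierarchy}

Let $\xi(t,\kappa)=\sum_mt_m\kappa^m$ and $[u]=(u,u^2/2,u^3/3,\dots)$. The
hierarchy is the bilinear identity \cite{UT}
\begin{multline}\label{bil}
\res\,\kappa^{k-l}e^{\xi(t-t',\kappa)}\,
\tau_k(t-[\kappa^{-1}],\bar t)\,\tau_l(t'+[\kappa^{-1}],\bar t')\\
=\res\,\kappa^{k-l}e^{\xi(\bar t-\bar t',\kappa^{-1})}\,
\tau_{k+1}(t,\bar t-[\kappa])\,\tau_{l-1}(t',\bar t'+[\kappa]),
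\end{multline}
where $\res$ is the coefficient of $\kappa^{-1}$. It is invariant under the
reflection $\tau_k(t,\bar t)\to\tau_{-k}(\bar t,t)$ and under multiplication by
a \emph{trivial factor}
\begin{equation}\label{trivial}
\exp\Bigl(\gamma+\gamma_0k+\sum_{m\ge1}\gamma_mt_m
+\sum_{m\ge1}\bar\gamma_m\bar t_m\Bigr).
\end{equation}
We recall three standard facts.

\paragraph{The product of wave functions.}
Write $\tau_k^\pm=\tau_k(t\pm[u],\bar t)$ and $\nabla=\sum_mu^m\p_{t_m}$. Take
$l=k+1$ in (\ref{bil}), differentiate in $t_m$, and put $t'=t$,
$\bar t'=\bar t$. This gives
\begin{equation}\label{square}
\frac{\tau_k^-\tau_{k+1}^+}{\tau_k\tau_{k+1}}
=1+\nabla\log\frac{\tau_{k+1}}{\tau_k}.
\end{equation}

\paragraph{Miwa shifts.}
We use Miwa variables of two kinds: $u$ for the times $t$, and $v$ for the
times $\bar t$. Put $\kappa(u)=1/u$ and $\kappa(v)=v$. For two variables of the
same kind let $\langle s,s'\rangle=\kappa(s')-\kappa(s)$, and let
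$\langle v,u\rangle=-\langle u,v\rangle=1/u$. For a list $S=(s_1,\dots,s_M)$
with $\nu$ variables of the second kind, define
\[
F_k(S)=\prod_{a<b}\langle s_a,s_b\rangle\prod_a\kappa(s_a)^k\;
\tau_{k+\nu}\Bigl(t-\sum_{u\in S}[u],\ \bar t-\sum_{v\in S}[v]\Bigr).
\]
In particular, $F_k(u)=u^{-k}\tau_k^-$ and
$F_k(v)=v^k\tau_{k+1}(t,\bar t-[v])$. The Hirota--Miwa equations read
\begin{equation}\label{three}
F_k(s,s')\,\tau_{k+1}=F_k(s)F_{k+1}(s')-F_k(s')F_{k+1}(s).
\end{equation}
Up to a shift of $k$, the case $(u,u')$ is (\ref{bil}) with $l=k-1$,
$t'=t-[u]-[u']$, $\bar t'=\bar t$. The case $(u,v)$ is (\ref{bil}) with $l=k$,
$t'=t-[u]$, $\bar t'=\bar t-[v]$. The case $(v,v')$ follows by reflection.

At the point shifted by $S$, equation (\ref{three}) becomes
\[
F_k(S,s,s')F_{k+1}(S)=F_k(S,s)F_{k+1}(S,s')-F_k(S,s')F_{k+1}(S,s).
\]
This is the Jacobi identity for Casoratians, so induction on $M$ gives
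\begin{equation}\label{cas}
F_k(S)=\tau_k\,\det\Bigl(\frac{F_{k+j}(s_a)}{\tau_{k+j}}\Bigr)_{1\le a\le M,\ 0\le j<M}.
\end{equation}
Formulas of this type are well known; see \cite{AvM94,AvM99}. The first $r$
power sums of $r$ variables are algebraically independent. Hence each Taylor
coefficient of $\tau_k$ is a finite linear combination, with numerical
coefficients, of the coefficients of the series $F_{k-\nu}(S)$ at
$t=\bar t=0$.

\paragraph{The initial value problem \cite{T84,UT}.}
Let $f_k(u)$ and $\bar f_k(v)$, $k\in\mathbb Z$, be arbitrary power series with
$f_k(0)=\bar f_k(0)\ne0$. Then (\ref{bil}) has a unique formal solution with
\begin{equation}\label{ivp}
\tau_k(-[u],0)=f_k(u),\qquad \tau_k(0,-[v])=\bar f_k(v).
\end{equation}
These data are the two wave matrices at the origin, together with a
normalization of $\tau_0(0,0)$.

\subsection{Momenta of the poles}

By an \emph{elliptic family} we mean series (\ref{family}), (\ref{linear}) with
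$\rho_k(0,0)\ne0$ that satisfy (\ref{bil}) for every $\la$. The family is
\emph{regular} if the configuration $\la_i^k(0,0)$ is regular. A dot denotes
$\p_{t_1}$. Put
\begin{equation}\label{y}
y_i^k=-\frac{\dot\tau_k}{\tau_{k-1}}\Big|_{\la=\la_i^k}
=\dot\la_i^k\,\frac{\rho_k\,\p_\la P_k(\la_i^k)}{\rho_{k-1}P_{k-1}(\la_i^k)} .
\end{equation}

\begin{lemma}\label{atzero}
For a regular elliptic family and a Miwa variable $s$ of either kind,
\begin{equation}\label{key}
F_k(s)=y_i^k\,F_{k-1}(s)\qquad\hbox{at }\la=\la_i^k .
\end{equation}
Moreover, $y_i^k$ is invertible, and
$1/y_i^k=-\p_{\bar t_1}\tau_k/\tau_{k+1}$ at $\la=\la_i^k$.
\end{lemma}

\begin{proof}
At a zero of $\tau_k$, equation (\ref{three}) gives
$F_k(s)=F_{k-1}(s)\,F_k(u)/F_{k-1}(u)$. The ratio
$F_k(u)/F_{k-1}(u)=\tau_k^-/(u\tau_{k-1}^-)$ is there a power series in $u$
with constant term $y_i^k$. Taking the constant term proves (\ref{key}). For
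$s=v$ the leading term of (\ref{key}) is
$\tau_{k+1}=-y_i^k\,\p_{\bar t_1}\tau_k$, and $\tau_{k+1}(\la_i^k)$ is
invertible.
\end{proof}

We attach to the family a point of $\cM$ by
\begin{equation}\label{mom}
q_i^k=\la_i^k+k\eta,\qquad y_i^k=g_k\,e^{p_i^k},\qquad \sum_ip_i^k=0,
\end{equation}
where the last condition fixes the common factor $g_k$. By Lemma \ref{atzero},
the reflection of the hierarchy induces the reflection of the chain.

\subsection{Hamiltonian equations}

\begin{theorem}\label{th1}
Consider a regular elliptic family. If $\beta_1\ne0$, then all $h_k$ are
nonzero and, for every $m\ge1$,
\begin{equation}\label{ham}
\p_{t_m}q_i^k=\frac{\p H_m}{\p p_i^k},\qquad
\p_{t_m}p_i^k=-\frac{\p H_m}{\p q_i^k},
\end{equation}
with $H_m$ defined by (\ref{gen}). If $\bar\beta_1\ne0$, then all $\bar h_k$
are nonzero and the same equations hold for $\bar t_m$ and $\bar H_m$.
\end{theorem}

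For $m=1$ we have $H_1=\beta_1\sum_k\log h_k$, which is the result of
\cite{ZZ}. The next Hamiltonian is $H_2=\beta_2\cH_0+\beta_1^2\cH_1$.

\begin{proof}
By reflection it is enough to treat the times $t_m$. Below $z=z(u)$.

\emph{The shifted tau-function.} Equations (\ref{y}) and (\ref{mom}) give
$h_k=\beta_1\rho_k/(g_k\rho_{k-1})\ne0$. By (\ref{linear}), the series
$\tau_k^-$ is of type $X_k-z$. Lemma \ref{app}(b) then gives
$\tau_k^-=C_k(u)\Theta_k$, where $C_k(0)=\rho_k$ and $\Theta_k$ has the form
(\ref{Theta}) with $\sum_ic_i^k=1$. Equation (\ref{key}) for $s=u$ turns into
(\ref{interp}), with $w_k$ determined by
\begin{equation}\label{C}
\frac{C_k}{C_{k-1}}=g_k\,\frac{u\,w_k}{\sigma(z)} .
\end{equation}
By uniqueness, $\Theta_k$ and $w_k$ are the series of Lemma \ref{bloch}. Both
$\Theta_k(\la_i^k)$ and $\Theta_{k-1}(\la_i^k)$ are invertible Laurent series
in $u$, so we may put
\[
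A_i^k=\p_\la\log(\Theta_k/\Theta_{k-1})\big|_{\la=\la_i^k}.
\]

\emph{Evolution of the momenta.} We have $y_i^k=\tau_k^-/(u\tau_{k-1}^-)$ at
$\la=\la_i^k$, and the left hand side does not depend on $u$. Apply $u\p_u$ to
the logarithm of this equality and use $u\p_u\tau^-=-\nabla\tau^-$. We find
that $\nabla\log(\tau_k^-/\tau_{k-1}^-)$, computed at fixed $\la$, equals $-1$
at $\la=\la_i^k$. Applying $\nabla$ to the same logarithm now gives
\begin{equation}\label{flowp}
\nabla p_i^k=A_i^k\,\nabla\la_i^k-1-\nabla\log g_k .
\end{equation}

\emph{Variation of the momenta.} Let $\delta q,\delta p$ be a variation
supported on finitely many sites, with $\sum_i\delta q_i^k=0$ for all $k$. Let
$\delta\Theta_k$ be the induced variation of the series (\ref{Theta}) at fixed
$\la$ and $z$, and let $\chi_k=\delta\Theta_k/\Theta_k$. Varying
(\ref{interp}), we get
\begin{equation}\label{varp}
\delta p_i^k=\delta\log w_k+A_i^k\,\delta q_i^k
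+\chi_k(\la_i^k)-\chi_{k-1}(\la_i^k).
\end{equation}
Recall that $\nabla q_i^k=\nabla\la_i^k$ and $\sum_i\nabla\la_i^k=u\p_uz$.
Combining (\ref{flowp}) and (\ref{varp}), we obtain
\begin{equation}\label{contr}
\sum_{k,i}\bigl(\nabla q_i^k\,\delta p_i^k-\nabla p_i^k\,\delta q_i^k\bigr)
=(u\p_uz)\,\delta\cH(z)
+\sum_{k,i}\bigl(\nabla\la_i^k\,\chi_k(\la_i^k)
-\nabla\la_i^{k+1}\chi_k(\la_i^{k+1})\bigr).
\end{equation}
By Lemma \ref{bloch}, the sums are finite in each order in $u$.

\emph{The sum of residues.} The variation does not change $X_k$, so
$\delta\Theta_k$ is of type $X_k-z$. Also, $\tau_{k+1}^+$ is of type
$X_{k+1}+z$. Consequently, using (\ref{square}),
\[
C_k\,\frac{\delta\Theta_k\,\tau_{k+1}^+}{\tau_k\tau_{k+1}}
=\Bigl(1+\nabla\log\frac{\tau_{k+1}}{\tau_k}\Bigr)\chi_k
\]
is elliptic in $\la$. The left hand side shows that its poles are at $\la_i^k$
and $\la_i^{k+1}$. The right hand side shows that the residues there are
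$\nabla\la_i^k\chi_k(\la_i^k)$ and $-\nabla\la_i^{k+1}\chi_k(\la_i^{k+1})$. The
last sum in (\ref{contr}) therefore vanishes.

Since $\delta p$ is arbitrary, the first equation in (\ref{ham}) follows. We
also see that $\p_{t_m}p_i^k+\p H_m/\p q_i^k$ does not depend on $i$. Its sum
over $i$ is zero, because $\sum_ip_i^k=0$ and $H_m$ depends on $q$ only through
$\bar q$. This gives the second equation.
\end{proof}

\section{From the chain to the tau-function}

\subsection{The inverse correspondence}

Condition (\ref{key}) at the origin characterizes the initial data of regular
elliptic families. No assumption on $\beta_m$ or $\bar\beta_m$ is needed for
this.

\begin{proposition}\label{recon}
Let $\la_i^k$ be a regular configuration with $X_k-X_{k-1}=-N\eta$. Let
$f_k(u)$ and $\bar f_k(v)$ be series of types $X_k-z(u)$ and $X_k-\bar z(v)$
with $f_k(0)=\bar f_k(0)=\rho_kP_k$, $\rho_k\ne0$. Suppose that
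$F_k(u)=u^{-k}f_k$ and $F_k(v)=v^k\bar f_{k+1}$ satisfy (\ref{key}) with some
numbers $y_i^k$. Then the solution with the initial data (\ref{ivp}) is a
regular elliptic family. Its constants are $\eta,\beta_m,\bar\beta_m$, and its
zeros at the origin are $\la_i^k$.
\end{proposition}

\begin{proof}
The solution exists for each $\la$ that is not a zero of any $P_k$. It is given
by (\ref{cas}) at $t=\bar t=0$. Write $\Psi_k(s)=F_k(s)/(\rho_kP_k)$ for the
entries of that determinant. The multipliers of $\Psi_k(u)$ and $\Psi_k(v)$
under $\la\to\la+2\omega_\alpha$ are $e^{2\zeta_\alpha z(u)}$ and
$e^{2\zeta_\alpha(\bar z(v)+N\eta)}$. They do not depend on $k$.

Suppose that the column with index $j\ge1$ has a pole at $\la_*$, that is,
$P_{k+j}(\la_*)=0$. By regularity, the column $j-1$ has no pole there. By
(\ref{key}) there is a number $\mu$, independent of $s$, such that
\[
\Psi_{k+j}(s)-\frac{\mu}{\la-\la_*}\,\Psi_{k+j-1}(s)
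\]
is regular at $\la_*$. These column operations remove the pole at $\la_*$ from
all columns except $j=0$. A pole in that column is cancelled by the factor
$\tau_k$ in (\ref{cas}). Hence $F_k(S)$ has entire coefficients, and its type
is
\[
X_{k+\nu}-\sum_{u\in S} z(u)-\sum_{v\in S}\bar z(v).
\]
Since $S$ is arbitrary, $\tau_k$ has entire Taylor coefficients and is of type
$X_k+\sum\beta_mt_m+\sum\bar\beta_m\bar t_m$. Lemma \ref{app}(c) gives
(\ref{family}) and (\ref{linear}).
\end{proof}

\begin{theorem}\label{th2}
Fix $\eta$, $\beta_m$, $\bar\beta_m$ with $\beta_1\bar\beta_1\ne0$. The map
(\ref{mom}), taken at $t=\bar t=0$, is a bijection from the set of regular
elliptic families, modulo trivial factors, onto the set of regular points of
$\cM$ at which all $h_k$ and $\bar h_k$ are nonzero.
\end{theorem}

\begin{proof}
Fix such a point. We describe all data in Proposition \ref{recon} with
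$y_i^k=g_ke^{p_i^k}$ for some $g_k\neq0$. As in the first step of the proof of
Theorem \ref{th1}, they are exactly
\[
f_k=C_k(u)\,\Theta_k(\la;z(u)),\qquad
\bar f_k=\bar C_k(v)\,\bar\Theta_k(\la;\bar z(v)),
\]
where $C_k(0)=\bar C_k(0)=\rho_k$, equation (\ref{C}) holds, and
\begin{equation}\label{Cbar}
\frac{\bar C_k}{\bar C_{k+1}}=\frac{v\,\bar w_k(\bar z(v))}{g_k\,\sigma(\bar z(v))}.
\end{equation}
The constant terms of (\ref{C}) and (\ref{Cbar}) are equivalent to
\begin{equation}\label{rho}
g_k=\frac{\beta_1\rho_k}{h_k\rho_{k-1}},\qquad
\frac{\rho_{k+1}\rho_{k-1}}{\rho_k^2}=\frac{\beta_1\bar\beta_1}{h_k\bar h_k}.
\end{equation}
Choose arbitrary nonzero $\rho_0,\rho_1$ and arbitrary series $C_0,\bar C_0$
with constant term $\rho_0$. Then (\ref{rho}) determines all $\rho_k$ and
$g_k$, and (\ref{C}), (\ref{Cbar}) determine all $C_k$ and $\bar C_k$. By
Proposition \ref{recon} a family with the given initial point exists. The
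factors (\ref{trivial}) act transitively on the choices made, which proves
uniqueness.
\end{proof}

Together with (\ref{cas}), the proof gives the joint solution of the
Hamiltonian equations: the $\la_i^k$ are the zeros of a determinant built from
the initial data. It also gives a new proof of commutativity; compare
\cite{K04,MZ}.

\begin{corollary}\label{inv}
The flows of all $\cH_j$ and $\bar\cH_j$ commute. On the periodic chain of any
length $n$, with the sums over $k$ taken over one period, these Hamiltonians
are in involution.
\end{corollary}

\begin{proof}
Take $z(u)=u$ and $\bar z(v)=v$, so that $H_m=\cH_{m-1}$ and
$\bar H_m=\bar\cH_{m-1}$. By Theorems \ref{th1} and \ref{th2}, a joint formal
solution passes through each point. Hence the vector fields commute.

For an $n$-periodic point, $\tau_{k+n}(\la-n\eta)$ and $\tau_k(\la)$ have the
same initial point, so they differ by a trivial factor. Equations (\ref{C}) and
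(\ref{rho}) hold at all times, and give
\[
\prod_{k=1}^n\frac{w_k}{h_k}=\Bigl(\frac{\sigma(u)}u\Bigr)^n\,
\frac{C_n/\rho_n}{C_0/\rho_0},\qquad
\prod_{k=1}^nh_k\bar h_k=\frac{\rho_1/\rho_0}{\rho_{n+1}/\rho_n}.
\]
By the form of (\ref{trivial}), the right hand sides do not depend on the
times. So $\cH_j$ for $j\ge1$ and $\cH_0-\bar\cH_0$ commute with all the
Hamiltonians. By reflection, so do $\bar\cH_j$ for $j\ge1$. The remaining
bracket is $\{\cH_0,\bar\cH_0\}=\{\cH_0-\bar\cH_0,\bar\cH_0\}=0$.
\end{proof}

\subsection{The case $\beta_1=0$}

If $\beta_1=0$, then all $h_k$ vanish and the Hamiltonians are undefined. No
other choice of Hamiltonians can repair this, because the positions and
velocities no longer determine the motion. The case $\bar\beta_1=0$ is the same
after reflection.

\begin{proposition}\label{sharp}
Regular elliptic families with $\beta_1=0$ exist. For each of them there is
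another regular family with the same $\eta,\beta_m,\bar\beta_m$ and the same
$\la_i^k,p_i^k,\dot\la_i^k$ at the origin, but with different $\ddot\la_i^k$.
\end{proposition}

\begin{proof}
Since $z(u)=O(u^2)$, there is a series $\tilde u=\varepsilon u+O(u^2)$, with
$\varepsilon\ne1$ a root of unity, such that $z(\tilde u)=z(u)$. In the initial
data replace $F_k(u)$ by $F_k(u)+uF_k(\tilde u)$ and keep $F_k(v)$. The
hypotheses of Proposition \ref{recon} still hold, with the same $\rho_k$ and
$y_i^k$. So we get a new family with the same positions and momenta and, by
(\ref{y}), the same velocities. The value of $\dot\tau_k=-\p_uf_k(0)$ changes
by $-\varepsilon^{-k}\tau_k$. Hence $\p_{t_1}\log\rho_k$ changes by
$-\varepsilon^{-k}$.

Now take the coefficient of $u^2$ in (\ref{square}) for the pairs $(k-1,k)$ and
$(k,k+1)$, clear the denominators, and put $\la=\la_i^k$. Eliminating
$\p_{t_2}\tau_k$, we get
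$\ddot\tau_k/\dot\tau_k=\p_{t_1}\log(\tau_{k+1}\tau_{k-1})$ at this point. This
is the equation of motion of \cite{ZZ}:
\[
\frac{\ddot\la_i^k}{\dot\la_i^k}
=\p_{t_1}\log\frac{\rho_{k+1}\rho_{k-1}}{\rho_k^2}
+2\sum_{j\ne i}\dot\la_j^k\zeta(\la_i^k-\la_j^k)
-\sum_{\pm}\sum_j\dot\la_j^{k\pm1}\zeta(\la_i^k-\la_j^{k\pm1}).
\]
Its right hand side changes by
$\varepsilon^{-k}(2-\varepsilon-\varepsilon^{-1})\ne0$.

For an example, let $N=2$ and suppose that $2\eta$ is not a period. Take a
regular point with $q^k=q$, $p^k=p$ and $h_k=0$. The matrix $L^k/\sigma(z)$
does not depend on $k$ and has zero trace. By (\ref{frob}), its eigenvalue $w$
satisfies $w^2=K\sigma(z-2\eta)/\sigma(z)$ with $K\ne0$. Thus $u=1/w$ and $v=w$
are local parameters on the spectral curve over $z=0$ and $z=2\eta$, with
$z=O(u^2)$ and $\bar z=z-2\eta=O(v^2)$. The eigenvector gives a function
$\Theta(\la)$ of type $X_0-z$ with $w\Theta(q_i)=e^{p_i}\Theta(q_i-\eta)$.
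Normalize it to be holomorphic and nonzero in the local parameter. This
equation shows that, after rescaling, $\Theta=P_0$ at $u=0$ and $\Theta=P_1$ at
$v=0$. So the two expansions of $F_k=w^k\Theta(\la+k\eta)$ satisfy the
hypotheses of Proposition \ref{recon}, with $\beta_1=0$.
\end{proof}

\section{Completeness of the Hamiltonians for the periodic chain}

The chain of period $n$ has $nN$ degrees of freedom, and the $n$ functions
$\pi_k=\sum_ip_i^k$ commute with all the Hamiltonians. For $n=1$ it is the
Ruijsenaars--Schneider model, so we take $n\ge2$.

\begin{theorem}\label{th3}
For every $N$, $n\ge2$ and $\eta$, there are $nN$ functionally independent
integrals among the $\cH_j$ and $\pi_k$. Thus the positive Toda flows and the
flows of the $\pi_k$ span the tangent spaces to the generic Liouville levels.
\end{theorem}

\begin{proof}
By analyticity it suffices to find one point at which the differentials have
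rank $nN$. Let $T(z)=\sigma(z)^{-n}L^n(z)\cdots L^1(z)$ and
\[
R(w,z)=\det(w-T(z))=\sigma(z)^{-n}\sum_{r=0}^N(-1)^r\theta_r(z)w^{N-r},
\qquad\theta_0=\sigma^n .
\]
By the Cauchy--Binet formula and (\ref{frob}), the $\theta_r$ are entire.

\emph{Independence of the spectral invariants.} Replace $e^{p_i^k}$ by
$\epsilon^ie^{p_i^k}$. As $\epsilon\to0$, the leading principal minors
dominate:
\[
\epsilon^{-nr(r+1)/2}\,\theta_r\ \to\ \theta_r^0=K_r\prod_{k=1}^n\sigma(z+d_r^k),
\qquad d_r^k=\sum_{i\le r}(\la_i^k-\la_i^{k-1}).
\]
Here $K_r$ is $\exp\sum_k\sum_{i\le r}p_i^k$ times a nonzero function of $q$.
For $1\le r<N$ the only relations among the $d_r^k$ are
$\sum_kd_r^k=-nr\eta$. Choose a regular $q$ for which these $d_r^k$ are
distinct from each other, from $0$ and from $-N\eta$ modulo the periods. Then
the differentials of the values $\theta_r^0(z)$, $r<N$, span those of $d_r^k$
and $K_r$. Together with the $d\pi_k$ they have rank
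$(n-1)(N-1)+(N-1)+n=nN$. Hence, for small $\epsilon$, the differentials of
$\theta_r(z)$ and $\pi_k$ have rank at least $nN$.

\emph{Passage to the local Hamiltonians.} It remains to show that, for small
$\epsilon$, a variation $\delta$ that annihilates all $\cH_j$ also annihilates
$R$. By Lemma \ref{bloch}, $w_*=\sigma(z)^{-n}e^{\cH(z)}$ is an eigenvalue of
$T(z)$. It has a pole at $z=0$. The other eigenvalues are bounded there,
because $\sigma^nR$ at $z=0$ is a polynomial in $w$ of degree $N-1$. Since
$\delta w_*=0$, the polynomial $\delta R$ has the root $w_*$. Its degree is
less than $N$.

Suppose that $\delta R\ne0$. Let $R_1$ be the monic greatest common divisor of
$R$ and $\delta R$ over the field of meromorphic functions of $z$. Both $R$ and
$\delta R$ are multiplied by $\mu_\alpha^N$ under
\[
(w,z)\to(\mu_\alpha w,\,z+2\omega_\alpha),\qquad
\mu_\alpha=e^{-2\zeta_\alpha n\eta}.
\]
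Hence the constant term $Q(z)$ of $R/R_1$ has constant multipliers. Up to sign,
$Q$ is the product of a nonempty set of eigenvalues that excludes $w_*$. So it
is entire and not identically zero, and therefore $\p_z\log Q$ is constant.

On a small disc avoiding the zeros of all $\theta_r^0$, the eigenvalues are
$\epsilon^{nr}(\theta_r^0/\theta_{r-1}^0+o(1))$, $r=1,\dots,N$. If $Q$ existed
for arbitrarily small $\epsilon$, then
$\prod_{r\in I}\theta_r^0/\theta_{r-1}^0$ would have a constant logarithmic
derivative for some nonempty proper subset $I\subset\{1,\dots,N\}$. But for
some $r$ with $1\le r<N$, exactly one of $r$ and $r+1$ lies in $I$. By the
choice of $q$, the zeros of this $\theta_r^0$ do not cancel. This contradiction
completes the proof.
\end{proof}

\section{The KP hierarchy and the field Calogero--Moser model}

In this section $x=t_1$, and a prime denotes $\p_x$ at fixed $\la$. We
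abbreviate $\zeta_{ij}=\zeta(\la_i-\la_j)$ and $\wp_{ij}=\wp(\la_i-\la_j)$.

\subsection{The Hamiltonians}

Fix $\beta\ne0$. Let $q_i(x),p_i(x)$ be canonical fields, and put
$\la_i=\bar q_i+\beta x/N+\la_0$ and $P=\prod_i\sigma(\la-\la_i)$. We look for
$\Theta=P\sum_ic_i\varphi(\la-\la_i,z)$, with $\sum_ic_i=1$, such that
\begin{equation}\label{interpKP}
\Theta'+w\Theta=p_i\Theta\qquad\hbox{at }\la=\la_i .
\end{equation}
This is the linear system $c'+wc=Uc$, where
\[
U_{ij}=\delta_{ij}\bigl(p_i+Z_i+\la_i'\zeta(z)\bigr)
+(1-\delta_{ij})\,\la_i'\,\frac{\varphi(\la_i-\la_j,z)}{\sigma(z)},
\qquad Z_i=\sum_{j\ne i}\la_j'\zeta_{ij}.
\]
The matrix $U$ is gauge equivalent to the Lax matrix of \cite{AKV}. Write
$U_{ij}=\la_i'/z+V_{ij}(z)$, with $V$ regular at $z=0$, and let
$W=\sum_i(Vc)_i$. The system becomes
\[
w=\beta/z+W,\qquad \beta c_i=\la_i'+z\bigl((Vc)_i-c_i'-Wc_i\bigr).
\]
This recursion has a unique solution in power series. Summing over $i$ shows
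that it satisfies $\sum_ic_i=1$. The coefficients of $W=\sum_{j\ge0}W_jz^j$ are
local functions of the fields, and we set $\cH(z)=\int W\,dx$.

The first steps of the recursion give $\beta W_0=\sum_ip_i\la_i'$ and
\[
\beta^2W_1=\sum_ip_i\bigl(\la_i'(p_i+2Z_i-W_0)-\la_i''\bigr)
+\frac\beta2\sum_{i\ne j}\la_i'\la_j'(\zeta_{ij}^2-\wp_{ij}).
\]
Apply the canonical transformation $\tilde p_i=p_i+Z_i-\la_i''/(2\la_i')$ of
\cite[section 5.6]{ZZ}. The triple sums cancel by
$(\zeta_{ij}+\zeta_{jl}+\zeta_{li})^2=\wp_{ij}+\wp_{jl}+\wp_{li}$, and we get
\[
\beta^2W_1=\sum_i\Bigl(\la_i'\tilde p_i^{\,2}-\frac{(\la_i'')^2}{4\la_i'}\Bigr)
-\frac1\beta\Bigl(\sum_i\la_i'\tilde p_i\Bigr)^2
+\sum_{i\ne j}\bigl(\la_i''\la_j'\zeta_{ij}-\la_i'(\la_j')^2\wp_{ij}\bigr).
\]
Up to a total derivative, and a simultaneous change of sign of the momenta and
the Hamiltonian, this is the field Calogero--Moser density
\cite[eq. (1.8)]{AKV} with $\beta=-Nh$. As in \cite{AKV}, we work on the
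reduced phase space. There $\sum_iq_i$ is independent of $x$, and the common
shift of the momenta is fixed by $\sum_ip_i=0$.

\subsection{Dynamics of poles}

The KP hierarchy is the identity \cite{DJKM}
\[
\res\,e^{\xi(t-t',\kappa)}\tau(t-[\kappa^{-1}])\tau(t'+[\kappa^{-1}])=0 .
\]
Put $F(S)=\prod_{a<b}(u_b^{-1}-u_a^{-1})\,e^{x\sum_a1/u_a}\,
\tau(t-\sum_a[u_a])$. The analogues of (\ref{square}) and (\ref{cas}) are
\cite{AvM94}
\begin{equation}\label{KPid}
\frac{\tau^-\tau^+}{\tau^2}=1+u\,\p_x\nabla\log\tau,\qquad
F(S)=\tau^{1-M}\Wr\bigl(F(u_1),\dots,F(u_M)\bigr),
\end{equation}
where $\Wr$ is the Wronskian in $x$. We also need the solution of the initial
value problem \cite{DJKM,Mu}. Every series
$\Psi=e^{x/u}(1+\xi_1u+\xi_2u^2+\dots)$ with $\xi_j\in\mathbb C[[x]]$ equals
$F(u)/\tau$ at $t_2=t_3=\dots=0$ for some formal solution $\tau$ with
$\tau(0)\ne0$. This solution is unique up to a constant factor.

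An elliptic family is now a solution
$\tau=\rho(t)\prod_i\sigma(\la-\la_i(t))$ with $\rho(0)\ne0$ and
$\sum_i\la_i={\rm const}+\sum_m\beta_mt_m$. We call the family, or its initial
data, regular if at the origin the $\la_i$ are distinct modulo the periods and
$\la_i'\ne0$. Define the momenta by
\[
y_i=\frac{\tau''+\p_{t_2}\tau}{2\tau'}\Big|_{\la=\la_i}=p_i+g,\qquad
\sum_ip_i=0 .
\]

\begin{theorem}\label{th4}
Let $\beta=\beta_1\ne0$, and define $H_m$ by the first formula in (\ref{gen}).
\begin{itemize}
\item[(i)] For every regular elliptic family of KP solutions and every
$m\ge1$,
\[
\p_{t_m}\la_i=\frac{\delta H_m}{\delta p_i},\qquad
\p_{t_m}p_i=-\frac{\delta H_m}{\delta q_i}.
\]
\item[(ii)] All regular data $\la_i,p_i\in\mathbb C[[x]]$ with
$\sum_i\la_i'=\beta$ and $\sum_ip_i=0$ come from an elliptic family with the
given $\beta_m$. The family is unique up to a factor
$\exp(\gamma+\sum_m\gamma_mt_m)$.
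\item[(iii)] The flows commute, and for periodic fields the $H_m$ are in
involution.
\end{itemize}
\end{theorem}

In the balanced case of \cite{AKV} we have $z=\beta u$. The Hamiltonian of the
$m$-th KP flow is then $\beta^m\int W_{m-1}\,dx$.

\begin{proof}
(i) At $\la=\la_i$ the Wronskian of $F(u_1)$ and $F(u_2)$ vanishes by
(\ref{KPid}), and $F(u)$ is invertible because $\tau'\ne0$. So $F'(u)/F(u)$
does not depend on $u$ there. Expanding at $u=0$ identifies its value:
\begin{equation}\label{keyKP}
y_i=u^{-1}+\p_x\log\tau^-\qquad\hbox{at }\la=\la_i .
\end{equation}
By Lemma \ref{app}(b), $\tau^-=C(u)\Theta$ with $C(0)=\rho$. Then (\ref{keyKP})
is (\ref{interpKP}) with $w=u^{-1}+\p_x\log C-g$. Hence $\Theta$ and $w$ are
the series constructed above, taken at $z=z(u)$.

Put $A_i=\p_\la\p_x\log\Theta|_{\la=\la_i}$. Apply $u\p_u$ and $\nabla$ to
(\ref{keyKP}), as in the derivation of (\ref{flowp}). This gives
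\[
\nabla p_i=A_i\nabla\la_i-u^{-1}-\nabla g .
\]
For a variation with $\sum_i\delta q_i=0$, put $\chi=\delta\Theta/\Theta$.
Equation (\ref{interpKP}) gives
$\delta p_i=\delta W+A_i\delta q_i+\chi'(\la_i)$. Hence
\begin{equation}\label{contrKP}
\sum_i(\nabla\la_i\,\delta p_i-\nabla p_i\,\delta q_i)
=(u\p_uz)\,\delta W+\sum_i\nabla\la_i\,\chi'(\la_i).
\end{equation}
The function $C\,\delta\Theta\,\tau^+/\tau^2=(1+u\p_x\nabla\log\tau)\chi$ is
elliptic, with poles only at the $\la_i$. Its residue at $\la_i$ is
\[
u\Bigl(\frac{d}{dx}\res_{\la_i}(\chi\nabla\log\tau)
-\res_{\la_i}(\chi'\nabla\log\tau)\Bigr)
=u\Bigl(\nabla\la_i\,\chi'(\la_i)
-\frac d{dx}\bigl(\nabla\la_i\,\chi(\la_i)\bigr)\Bigr).
\]
So the last sum in (\ref{contrKP}) is the total derivative of
$\sum_i\nabla\la_i\,\chi(\la_i)$. In each order in $u$ the latter is a linear
differential expression in the variations. This identifies the variational
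derivatives, and we finish as in Theorem \ref{th1}.

(ii) Let $w_0$ be the constant term of $w(z(u))=u^{-1}+w_0+O(u)$. For any
family, the relation between $w$ and $C$ in (i) gives
\begin{equation}\label{consKP}
w-w_0-u^{-1}=\p_x\log(C/\rho).
\end{equation}
So the initial wave function of any family with the given data is
\[
\Psi=\frac{\Theta}{P}\,\exp\int_0^x(w-w_0)\,dx ,
\]
up to a factor $1+O(u)$ that is independent of $x$ and $\la$. This proves
uniqueness.

Conversely, let $\tau$ be the solution with this $\Psi$, normalized by
$\tau(0)=P|_{x=0}$. From now on put $t_2=t_3=\dots=0$. The first coefficient of
$\Psi$ is $\xi_1=\sum_i\la_i'\zeta(\la-\la_i)$ plus a function of $x$. Since
$\xi_1=-\tau'/\tau$, we get $\tau=\rho(x)P$. Thus $F(u)=\tau\Psi$ has entire
coefficients. By (\ref{interpKP}), near $\la_i$ we have
\[
DF(u)=(\la-\la_i)\,G(u),\qquad D=\p_x-(p_i-w_0+\rho'/\rho),
\]
with $G$ regular. The rows of the Wronskian in (\ref{KPid}) may be replaced by
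$F$, $DF$, $\p_xDF,\dots,\p_x^{M-2}DF$. Expand along the first row. Each minor
is $(\la-\la_i)^{M-1}$ times a Wronskian of the $G(u_a)$, so the poles of
$\tau^{1-M}$ cancel. Hence $F(S)$ has entire coefficients, and its type is
$\sum_i\la_i-\sum_az(u_a)$. As in Proposition \ref{recon}, Lemma \ref{app}(c)
shows that $\tau$ is an elliptic family. By (\ref{keyKP}) it has the prescribed
momenta.

(iii) Commutativity follows from (i) and (ii). Take $z=\beta u$. By
(\ref{consKP}),
\[
\sum_{j\ge1}z^j\,\p_{t_m}W_j=\p_xJ_m,\qquad J_m=\p_{t_m}\log(C/\rho).
\]
The series $J_m$ is unchanged by the factor in (ii) and by a common shift of
the $\la_i$. By the Wronskian formula, each of its coefficients is an analytic
function of finitely many derivatives of the fields. So $\int W_j\,dx$ over a
period commutes with all the Hamiltonians for $j\ge1$. Antisymmetry of the
bracket covers $j=0$.
\end{proof}

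\section{Conclusion}

When the center of mass moves, regular elliptic families of Toda and KP
solutions are the same objects as joint trajectories of the field
Ruijsenaars--Schneider and Calogero--Moser hierarchies. The constants
$\beta_m,\bar\beta_m$ only prescribe a triangular change of times. When
$\beta_1=0$, Toda families are still classified by Proposition \ref{recon}, but
their poles obey no closed equations of motion.

The inverse construction is carried out in formal power series. For a periodic
chain the positions and momenta solve analytic ordinary differential equations,
so their series converge for small values of any finite set of times. We have
not studied convergence for general initial data, nor collisions of poles.

\appendix
\section{Elliptic functions}

The Weierstrass functions $\sigma,\zeta,\wp$ have (quasi-)periods
$2\omega_1,2\omega_2$. We write $\zeta_\alpha=\zeta(\omega_\alpha)$; the
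Legendre relation says that $\zeta_1\omega_2-\zeta_2\omega_1\ne0$. The function
$\varphi(x,z)=\sigma(x+z)/\sigma(x)$ satisfies
\[
\varphi(x+2\omega_\alpha,z)=e^{2\zeta_\alpha z}\varphi(x,z),\qquad
\varphi(x,z)=1+z\zeta(x)+\tfrac12z^2\bigl(\zeta^2(x)-\wp(x)\bigr)+O(z^3).
\]
The Frobenius determinant formula is
\begin{equation}\label{frob}
\det_{r\times r}\frac{\varphi(x_i-y_j,z)}{\sigma(z)}
=\frac{\sigma\bigl(z+\sum_i(x_i-y_i)\bigr)}{\sigma(z)}\,
\frac{\prod_{i<j}\sigma(x_i-x_j)\sigma(y_j-y_i)}{\prod_{i,j}\sigma(x_i-y_j)} .
\end{equation}
A formal series $f$ is said to be \emph{of type $X$} if its coefficients are
entire in $\la$ and
\[
f(\la+2\omega_\alpha)=(-1)^Ne^{2\zeta_\alpha(N\la+N\omega_\alpha-X)}f(\la),
\qquad\alpha=1,2.
\]
Here $X$ may itself be a series. The product
$P=\prod_{i=1}^N\sigma(\la-\la_i)$ is of type $\sum_i\la_i$.

\begin{lemma}\label{app}
Let the $\la_i$ be distinct modulo the periods, let $X=\sum_i\la_i$, and let
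$\rho$ be invertible and independent of $\la$.
\begin{itemize}
\item[(a)] Suppose that $G$ has entire coefficients and
$G(\la+2\omega_\alpha)=e^{2\zeta_\alpha\epsilon}G(\la)$, where $\epsilon$ is a
series without constant term, independent of $\la$. Then either $G=0$, or
$\epsilon=0$ and $G$ does not depend on $\la$.
\item[(b)] Suppose that $f(u)$ is of type $X-z(u)$, with $\beta_1\ne0$ and
$f(0)=\rho P$. Then $f=CP\sum_ic_i\varphi(\la-\la_i,z(u))$ for power series
$C,c_i$ with $C(0)=\rho$ and $\sum_ic_i=1$.
\item[(c)] Suppose that $\tau(t)$ is of type $Y(t)$, with $Y(0)=X$ and
$\tau(0)=\rho P$. Then $\tau=\rho(t)\prod_i\sigma(\la-\la_i(t))$ with
$\la_i(0)=\la_i$ and $\sum_i\la_i(t)=Y(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $\epsilon=0$, use Liouville's theorem. Otherwise suppose that $G\ne0$,
and let $G_d$ and $\epsilon_e$ be the homogeneous parts of lowest degree. The
parts of $G$ of degree less than $d+e$ are entire and elliptic, hence constant.
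Next,
$G_{d+e}(\la+2\omega_\alpha)=G_{d+e}(\la)+2\zeta_\alpha\epsilon_eG_d$. So
$G_{d+e}$ is linear in $\la$, and its slope $K$ satisfies
$K\omega_\alpha=\zeta_\alpha\epsilon_eG_d$ for $\alpha=1,2$. This contradicts
the Legendre relation.

(b) The residue of $f/P$ at $\la_i$ vanishes at $u=0$. It therefore equals
$a_i\,\sigma(z(u))$ for a power series $a_i$. By (a), the difference
$f/P-\sum_ia_i\varphi(\la-\la_i,z(u))$ is zero. Put $C=\sum_ia_i$ and
$c_i=a_i/C$.

(c) The formal implicit function theorem gives the zeros $\la_i(t)$. The
quotient of $\tau$ by $\prod_i\sigma(\la-\la_i(t))$ is nonzero and has entire
coefficients. Apply (a) to it, with $\epsilon=\sum_i\la_i(t)-Y(t)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMM} H. Airault, H. McKean, J. Moser, Rational and elliptic solutions
of the Korteweg--de Vries equation and a related many-body problem, Comm. Pure
Appl. Math. 30 (1977) 95--148.

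\bibitem{K80} I. Krichever, Elliptic solutions of the Kadomtsev--Petviashvili
equation and integrable systems of particles, Funct. Anal. Appl. 14 (1980)
282--290.

\bibitem{R87} S. Ruijsenaars, Complete integrability of relativistic
Calogero--Moser systems and elliptic function identities, Comm. Math. Phys. 110
(1987) 191--213.

\bibitem{KZ} I. Krichever, A. Zabrodin, Spin generalization of the
Ruijsenaars--Schneider model, non-abelian 2D Toda chain and representations of
Sklyanin algebra, Uspekhi Mat. Nauk 50 (1995), no. 6, 3--56.

\bibitem{Sh} T. Shiota, Calogero--Moser hierarchy and KP hierarchy, J. Math.
Phys. 35 (1994) 5844--5849.

\bibitem{PZ1} V. Prokofev, A. Zabrodin, Elliptic solutions to the KP hierarchy
and elliptic Calogero--Moser model, arXiv:2102.03784.

\bibitem{PZ2} V. Prokofev, A. Zabrodin, Elliptic solutions to Toda lattice
hierarchy and elliptic Ruijsenaars--Schneider model, arXiv:2103.00214.

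\bibitem{AKV} A. Akhmetshin, I. Krichever, Yu. Volvovski, Elliptic families of
solutions of the Kadomtsev--Petviashvili equation and the field elliptic
Calogero--Moser system, Funct. Anal. Appl. 36 (2002) 253--266,
arXiv:hep-th/0203192.

\bibitem{K02} I. Krichever, Vector bundles and Lax equations on algebraic
curves, Comm. Math. Phys. 229 (2002) 229--269.

\bibitem{LOZ} A. Levin, M. Olshanetsky, A. Zotov, Hitchin systems --- symplectic
Hecke correspondence and two-dimensional version, Comm. Math. Phys. 236 (2003)
93--133.

\bibitem{ZZ} A. Zabrodin, A. Zotov, Field analogue of the
Ruijsenaars--Schneider model, JHEP 07 (2022) 023, arXiv:2107.01697.

\bibitem{K04} I. Krichever, Integrable chains on algebraic curves, Amer. Math.
Soc. Transl. Ser. 2, 212 (2004) 219--236, arXiv:hep-th/0309255.

\bibitem{MZ} D. Murinov, A. Zotov, Classical $r$-matrix structure for elliptic
Ruijsenaars chain and 1+1 field analogue of Ruijsenaars--Schneider model,
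arXiv:2508.12656.

\bibitem{AH} G. Arutyunov, L. Hardi, Elliptic spin Ruijsenaars--Schneider
integrable models from 5d ${\cal N}=1$ gauge theories, arXiv:2608.17837.

\bibitem{KP} I. Krichever, D. Phong, On the integrable geometry of soliton
equations and $N=2$ supersymmetric gauge theories, J. Differential Geom. 45
(1997) 349--389.

\bibitem{UT} K. Ueno, K. Takasaki, Toda lattice hierarchy, Adv. Stud. Pure
Math. 4 (1984) 1--95.

\bibitem{AvM94} M. Adler, P. van Moerbeke, Birkhoff strata, B\"acklund
transformations, and regularization of isospectral operators, Adv. Math. 108
(1994) 140--204.

\bibitem{AvM99} M. Adler, P. van Moerbeke, The spectrum of coupled random
matrices, Ann. of Math. 149 (1999) 921--976.

\bibitem{T84} K. Takasaki, Initial value problem for the Toda lattice
hierarchy, Adv. Stud. Pure Math. 4 (1984) 139--163.

\bibitem{DJKM} E. Date, M. Jimbo, M. Kashiwara, T. Miwa, Transformation groups
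for soliton equations, in: Nonlinear integrable systems --- classical theory
and quantum theory, World Scientific, 1983, 39--119.

\bibitem{Mu} M. Mulase, Complete integrability of the Kadomtsev--Petviashvili
equation, Adv. Math. 54 (1984) 57--66.

\end{thebibliography}

\end{document}
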